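\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{main}[definition]{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\nc}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A short proof of the Freiheitssatz for amalgamated products of free groups over maximal cyclic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Freiheitssatz of W.~Magnus has the following analogue, due to C.~Feldkamp. Suppose that $G=A\ast_U B$, where $A$ and $B$ are free and $U$ is maximal cyclic in each of them. Then killing an element $r\in G$ that has no conjugate in $A\cup B$ kills no non-trivial element of $A$ or $B$. We give a short, self-contained proof. It is a single induction on the syllable length of $r$, adapted from an argument of J.~Howie and M.~Saeed for limit groups. The induction applies to every such $G$ because the finitely generated subgroups of $G$ with first Betti number at most two are free.
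\end{abstract}

\section{Introduction}

Throughout, $\nc{r}_G$, or just $\nc{r}$, stands for the smallest normal subgroup of $G$ containing $r$. A subgroup $H\leqslant G$ \emph{embeds canonically} into $G/\nc{r}$ if $H\cap\nc{r}=1$. The \emph{first Betti number} of a finitely generated group $H$ is $\beta(H):=\dim_{\Q}\Hom(H,\Q)$, which is also the rank of $\Hom(H,\Z)$.

The \emph{Freiheitssatz} of W.~Magnus \cite{Mag30} says that a free factor of a free group $F$ embeds canonically into $F/\nc{r}$ unless it contains a conjugate of $r$. S.~Brodskii \cite{Bro84}, J.~Howie \cite{How81} and H.~Short \cite{Sho81} extended it to free products of locally indicable groups. For amalgamated products, C.~Feldkamp \cite{Fel24} obtained the following result, of which this article gives a new proof.

\begin{main}[\textbf{see \cite{Fel24}}]\label{main}
Suppose that $G=A\ast_U B$, where $A$ and $B$ are free groups and $U$ is maximal cyclic both in $A$ and in $B$. If $r\in G$ has no conjugate in $A\cup B$, then $A$ and $B$ embed canonically into $G/\nc{r}$.
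\end{main}

The maximality of $U$ is needed, as a variant of an example from \cite{Fel24} shows.

\begin{example}
Take $A=\langle a\mid\ \rangle$ and $B=\langle b,c\mid\ \rangle$, identify $a^2$ with $b^2c^2$, and put $r:=ab^{-1}$. Then $\nc{r}$ contains the non-trivial element $c^2$ of $B$.
\end{example}

Feldkamp deduces Main Theorem~\ref{main} from a more general Freiheitssatz for tree-products, which we neither use nor reprove. His argument involves a rewriting algorithm, staggered presentations and several lexicographic inductions. It relies on the Brodskii--Howie--Short theorem and on Howie's theorems about local indicability and systems of equations.

The work closest to ours is that of J.~Howie and M.~Saeed, whose theorem \cite[Theorem~3.1]{HS09} contains Main Theorem~\ref{main} when $G$ is a limit group. They argue by induction on the length of $r$. After shrinking the factors, they either solve an independent system of equations or shorten $r$ by passing to the kernel of a homomorphism onto $\Z$. \emph{We take this scheme from them}: the opening reduction and the construction in Case~2 of the proof of Theorem~\ref{thmadm} below are theirs. It descends from Magnus's method in its HNN form \cite[Section~IV.5]{LS77}. For earlier arguments of this kind for free products, see \cite{BP81} and \cite{Bau84}.

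The obstacle to using this scheme for Main Theorem~\ref{main} is that the induction produces new factors, which are themselves amalgamated products and need not be free. Howie and Saeed control them because they are subgroups of a limit group: one factor maps onto a non-abelian free group, and the other is locally indicable, so that independent systems over it are solvable by \cite{How81}. They state in passing \cite[Section~2]{HS09} that their approach also works when only the vertex groups are limit groups, but they give no argument for the new factors in that case. As explained in \cite{Fel24}, the group $G$ of Main Theorem~\ref{main} need not be a limit group.

We make two changes. First, we replace the theory of limit groups by one property of $G$ which subgroups inherit: a finitely generated subgroup with first Betti number at most two is free (Lemma~\ref{lemadm}). This follows from a standard count of generators and relators, and it strengthens the theorem of B.~Baumslag \cite{Bau68} that two-generator subgroups of $G$ are free. Second, we look for the homomorphism onto $\Z$ on both factors at once. If neither factor has one, then both are free of rank two. What remains is a pair of equations over a free group, and the degree argument of M.~Gerstenhaber and O.~Rothaus \cite{GR62} solves it in a few lines (Lemma~\ref{lemGR}).

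As a result, no earlier Freiheitssatz and no theorem on locally indicable groups is needed. We use only textbook material: normal forms in amalgamated products and HNN extensions and Grushko's theorem \cite{LS77}, Bass--Serre theory \cite{Ser80}, \cite[Section~7]{Bas93}, the degree of a map, and the existence of a free subgroup of rank two in $SO(3)$ \cite[Chapter~2]{Wag85}.

\section{Admissible amalgamated products}

The induction will run over the following class, in which the factors are not required to be free.

\begin{definition}[\textbf{admissible amalgamated products}]\label{defadm}
An amalgamated product $G=A\ast_U B$ is \emph{admissible} if
\begin{itemize}
\item[(i)] $U$ is a maximal cyclic subgroup of $G$, and
\item[(ii)] every finitely generated subgroup $H\leqslant G$ with $\beta(H)\leqslant 2$ is free.
\end{itemize}
\end{definition}

\begin{remark}\label{reminherit}
Let $G=A\ast_U B$ be admissible. If a subgroup of $G$ is decomposed as an amalgamated product over a conjugate of $U$, then that product is admissible too. This is immediate from the definition.
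\end{remark}

\begin{lemma}\label{lemadm}
If $A$ and $B$ are free and $U$ is maximal cyclic in both, then $G=A\ast_U B$ is admissible.
\end{lemma}

\begin{proof}
If $U$ is trivial, so is $G$. Assume therefore that $U\cong\Z$. Let $T$ be the Bass--Serre tree, with vertices $gA$, $gB$ and edges $gU$ ($g\in G$). Its vertex stabilizers are free and its edge stabilizers are infinite cyclic. Maximal cyclic subgroups of free groups are malnormal, so the stabilizers of two different edges at one vertex intersect trivially. An element that fixes two edges fixes the path between them. Hence
\begin{equation}\label{eqacyl}
\text{no non-trivial element of $G$ fixes two different edges of $T$.}
\end{equation}

(i) If $U\leqslant\langle g\rangle$, then $U$ commutes with $g$, so it fixes the edges $U$ and $gU$. By \eqref{eqacyl} these edges coincide, which means $g\in U$.

(ii) Let $H\leqslant G$ be finitely generated with $\beta(H)\leqslant 2$. By Grushko's theorem, $H$ is a free product of finitely many finitely generated, freely indecomposable groups. Since $\beta$ is additive under free products, we may assume that $H$ is freely indecomposable. If $H$ fixes a vertex of $T$, it is free.

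Otherwise, let $T_H$ be the minimal $H$-invariant subtree of $T$. Every vertex of $T_H$ lies on at least two edges of $T_H$, and $H$ is the fundamental group of a graph of groups over the finite graph $H\backslash T_H$. Say that this graph has $v$ vertices and $e$ edges. We have $v\geqslant 2$, because the ends of an edge of $T$ lie in different $G$-orbits.

If some edge group is trivial, then either $H=H_1\ast\Z$, or $H=H_1\ast H_2$ with both factors non-trivial by minimality. As $H$ is freely indecomposable, this leaves only $H\cong\Z$.

So suppose that all edge groups are infinite cyclic. By \eqref{eqacyl}, each vertex group contains two non-trivial subgroups with trivial intersection, and is therefore free of rank at least two. The usual presentation of $H$ has as generators the bases of the vertex groups and $e-v+1$ stable letters, and it has one relator for each edge. Thus
\[
\beta(H)\ \geqslant\ 2v+(e-v+1)-e\ =\ v+1\ \geqslant\ 3,
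\]
contrary to assumption.
\end{proof}

\section{An embedding lemma}

The next lemma is a special case of the theorem of Gerstenhaber and Rothaus. We include their argument.

\begin{lemma}[\textbf{cf. \cite{GR62}}]\label{lemGR}
Let $A$ be a free group of rank two and let $w_1,w_2\in A\ast\langle x_1,x_2\mid\ \rangle$. Denote by $m_{ij}$ the exponent sum of $x_j$ in $w_i$. If $\det(m_{ij})\neq 0$, then $A$ embeds canonically into $(A\ast\langle x_1,x_2\mid\ \rangle)/\nc{w_1,w_2}$.
\end{lemma}

\begin{proof}
Lifting a free subgroup of $SO(3)$, we regard $A$ as a subgroup of $S:=SU(2)$, which is a $3$-sphere. Substitution for $x_1,x_2$ defines a continuous map $f=(w_1,w_2)\colon S\times S\to S\times S$. Since $S$ is path-connected, the coefficients from $A$ can be moved to $1$. So $w_i$, viewed as a function of $x_j$ with the other variable set to $1$, is homotopic to the map $x_j\mapsto x_j^{m_{ij}}$, which has degree $m_{ij}$.

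It follows that $f^*\xi_i=m_{i1}\xi_1+m_{i2}\xi_2$ for the standard generators $\xi_1,\xi_2$ of $H^3(S\times S;\Z)$, and hence that $f^*(\xi_1\xi_2)=\det(m_{ij})\,\xi_1\xi_2$. Thus $f$ has non-zero degree and is surjective. A preimage of $(1,1)$ defines a homomorphism from the quotient group to $S$ which is the inclusion on $A$.
\end{proof}

\section{Freiheitssatz for admissible amalgamated products}

\begin{theorem}\label{thmadm}
Let $G=A\ast_U B$ be admissible. If $r\in G$ has no conjugate in $A\cup B$, then $A$ and $B$ embed canonically into $G/\nc{r}$.
\end{theorem}

\begin{proof}
After conjugation we have
\[
r=a_1b_1\cdots a_nb_n\qquad\text{with } n\geqslant 1,\quad a_i\in A\setminus U,\quad b_i\in B\setminus U.
\]
We use induction on $n$, for all admissible products at once. No separate base is required, since the induction hypothesis enters only in Case~2, where it turns out that $n\geqslant 2$. Permuting $r$ cyclically allows us to exchange the roles of $A$ and $B$.

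Put $A':=\langle U,a_1,\dots,a_n\rangle$ and $B':=\langle U,b_1,\dots,b_n\rangle$. These subgroups generate $G':=A'\ast_U B'$, which is admissible by Remark~\ref{reminherit}. If $A'$ and $B'$ embed canonically into $G'/\nc{r}_{G'}$, then a comparison of presentations gives
\[
G/\nc{r}_G\ =\ A\underset{A'}{\ast}\big(G'/\nc{r}_{G'}\big)\underset{B'}{\ast}B,
\]
and this amalgamated product contains $A$ and $B$. We may therefore assume $A=A'$ and $B=B'$. In particular, both factors are finitely generated.\medskip

\noindent\underline{Case 1.} No epimorphism $G\to\Z$ vanishes on $r$ and on one of the factors.\smallskip

Let $u$ generate $U$. The linear map
\[
\lambda\colon\Hom(B,\Z)\to\Z^2,\qquad \varphi\mapsto\big(\varphi(u),\,\varphi(b_1\cdots b_n)\big)
\]
is injective, since a non-zero element of its kernel would extend to a non-zero homomorphism $G\to\Z$ vanishing on $A$ and on $r$. Hence $\beta(B)\leqslant 2$, and $B$ is free by Definition~\ref{defadm}\,(ii). It contains $U$ properly, so by Definition~\ref{defadm}\,(i) it is not cyclic. Thus $B$ has a basis $\{x_1,x_2\}$. By symmetry, $A$ is free of rank two as well.

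Now $G/\nc{r}$ is the quotient of $A\ast\langle x_1,x_2\mid\ \rangle$ by the two relators $u_A^{-1}u_B$ and $a_1b_1\cdots a_nb_n$, where $u_A$ and $u_B$ are the copies of $u$ in the two factors. Their matrix of exponent sums is the matrix of $\lambda$, so its determinant is non-zero. By Lemma~\ref{lemGR}, $A$ embeds canonically into $G/\nc{r}$. By symmetry, so does $B$.\medskip

\noindent\underline{Case 2.} Some epimorphism $\varphi\colon G\to\Z$ vanishes on $r$ and on one of the factors, say on $A$.\smallskip

Choose $t\in B$ with $\varphi(t)=1$ and put
\[
N:=B\cap\ker(\varphi),\qquad A_j:=t^jAt^{-j},\qquad U_j:=t^jUt^{-j}\qquad(j\in\Z).
\]
In the Bass--Serre tree of $G$, the star with centre $B$, edges $t^jU$ and leaves $t^jA$ is a fundamental domain for $\ker(\varphi)$. So $\ker(\varphi)$ is obtained from $N$ by amalgamating each $A_j$ with it over $U_j$ (see \cite[Section~I.4]{Ser80}).

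Let $h_i:=\varphi(b_1\cdots b_{i-1})$, so that $h_1=h_{n+1}=0$. After a cyclic permutation of the pairs $a_ib_i$, we may assume that all $h_i$ are non-negative. Their maximum $m$ is positive, for otherwise $\varphi$ would vanish on $B=\langle U,b_1,\dots,b_n\rangle$ and hence on $G$. We have
\begin{equation}\label{eqrewrite}
r\ =\ \prod_{i=1}^{n}\ \underbrace{\big(t^{h_i}a_it^{-h_i}\big)}_{\in\,A_{h_i}\setminus U_{h_i}}\ \underbrace{\big(t^{h_i}b_it^{-h_{i+1}}\big)}_{\in\,N},
\end{equation}
so $r$ lies in $K:=\langle N,A_0,\dots,A_m\rangle$. Omitting the first or the last of the $A_j$ gives the subgroups
\[
K_0:=\langle N,A_1,\dots,A_m\rangle\qquad\text{and}\qquad K_m:=\langle N,A_0,\dots,A_{m-1}\rangle.
\]
They satisfy $tK_mt^{-1}=K_0$, and the description of $\ker(\varphi)$ yields
\begin{equation}\label{eqsplit}
K\ =\ A_j\underset{U_j}{\ast}K_j\qquad\text{for } j\in\{0,m\}.
\end{equation}
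Both products are admissible by Remark~\ref{reminherit}.

Fix $j\in\{0,m\}$ and let $s$ be the number of indices $i\in\{1,\dots,n\}$ with $h_i=j$. Both $0$ and $m$ occur among $h_1,\dots,h_n$, so $1\leqslant s<n$. Read \eqref{eqrewrite} cyclically and mark the $s$ terms $t^{h_i}a_it^{-h_i}$ with $h_i=j$. They lie in $A_j\setminus U_j$, and all unmarked terms lie in $K_j$. The product of the terms between one marked term and the next is $t^jct^{-j}$, where $c=b_ia_{i+1}\cdots b_k$ is a non-empty subword of the cyclic word $a_1b_1\cdots a_nb_n$. By the normal form theorem $c\notin U$, so this product lies in $K_j\setminus U_j$. Thus $r$ is conjugate in $K$ to a cyclically reduced word of length $2s<2n$ with respect to \eqref{eqsplit}.

By the induction hypothesis, the projection $\pi\colon K\to L:=K/\nc{r}_K$ is therefore injective on $K_0$ and on $K_m$. So we can form the HNN extension
\[
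E\ :=\ \big\langle\, L,\ \tau\ \big|\ \tau\,\pi(x)\,\tau^{-1}=\pi(txt^{-1})\ \ (x\in K_m)\,\big\rangle,
\]
which contains $L$. Map $A=A_0$ to $E$ by $\pi$, and map $B=N\rtimes\langle t\rangle$ to $E$ by $\pi$ on $N$ and $t\mapsto\tau$. The second map is a homomorphism because $N\leqslant K_m$. The two maps agree on $U\leqslant N$, so they define a homomorphism $\psi\colon G\to E$. The relations of $E$ show successively that $\psi$ agrees with $\pi$ on $A_1,\dots,A_m$, and hence on all of $K$.

Consequently $\psi(r)=1$ and $\psi$ is injective on $K_m$, which gives $K_m\cap\nc{r}_G=1$. Since
\[
A\leqslant K_m\qquad\text{and}\qquad B\cap\nc{r}_G\ \leqslant\ B\cap\ker(\varphi)\ =\ N\ \leqslant\ K_m,
\]
both $A$ and $B$ embed canonically into $G/\nc{r}$.
\end{proof}

\section{Proof of the Main Theorem}

The product $G=A\ast_U B$ of Main Theorem~\ref{main} is admissible by Lemma~\ref{lemadm}. Theorem~\ref{thmadm} therefore shows that $A$ and $B$ embed canonically into $G/\nc{r}$.\qed

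\end{document}
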